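\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{The Borel Gardner problem and rounding flows without toasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Borel equidecompositions of uniformly distributed sets for finitely generated elementary amenable groups whose finite subgroups have bounded order. We prove that fractional Borel equidecompositions can always be rounded if and only if the group is not finite-by-(infinite dihedral). We also show that equidecomposable sets may have no fractional Borel equidecomposition, so the uniform Gardner theorem of Bowen, Kun and Sabok fails in the Borel setting. Our rounding method does not use toasts, and it applies to some nonamenable groups, such as $\mathrm{SL}_3(\Z)$.
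\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $\Gamma$ acts on a standard Borel space $X$ by Borel automorphisms. A $\Gamma$-\emph{equidecomposition} of $A,B\subseteq X$ is a bijection $A\to B$ that agrees with an element of $\Gamma$ on each part of a finite partition of $A$. It is \emph{Borel} if the parts are. A \emph{fractional Borel equidecomposition} consists of $\gamma_1,\dots,\gamma_k\in\Gamma$ and Borel functions $g_1,\dots,g_k\geq0$ with
\[
\textstyle\sum_i g_i=\one_A\quad\text{and}\quad\sum_i\gamma_ig_i=\one_B,\qquad\text{where }(\gamma g)(x)=g(\gamma^{-1}x).
\]

After Laczkovich \cite{Lac} squared the circle, Gardner \cite{Gar} conjectured that bounded measurable sets which are equidecomposable under an amenable group of isometries are also equidecomposable with measurable pieces. The circle was squared with measurable pieces by Grabowski, M\'ath\'e and Pikhurko \cite{GMP}, and with Borel pieces by Marks and Unger \cite{MU}. The method of \cite{MU} has two steps: find a bounded real-valued Borel flow between the sets, and round it to an integral one.

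Bowen, Kun and Sabok \cite{BKS} carried out both steps for general amenable groups, up to a null set. They considered the following sets. Here a finite set $F$ in a Schreier graph is $\varepsilon$-\emph{F\o lner} if fewer than $\varepsilon|F|$ of its points have a neighbor outside $F$.

\begin{definition}
Let a finitely generated amenable group $\Gamma$ act freely on $X$. A set $A\subseteq X$ is $\Gamma$-\emph{uniform} if, for some $\varepsilon>0$, it contains at least $\varepsilon|F|$ points of each $\varepsilon$-F\o lner subset $F$ of an orbit.
\end{definition}

Write $D_\infty=(\Z/2\Z)*(\Z/2\Z)$. The main theorem of \cite{BKS} says that equidecomposable measurable $\Gamma$-uniform sets are measurably equidecomposable in all free probability measure preserving (pmp) actions, unless $\Gamma$ is finite-by-$D_\infty$.

There are two obstacles to a Borel version of this. The first is that the real-valued flow is found by a weak limit, which discards a null set. The second is that the rounding needs a \emph{connected toast}, a special nested exhaustion of the orbits by finite sets. Borel connected toasts exist for $\Z^d$, $d\geq 2$ \cite{BKS}, and for one-ended groups of polynomial growth by Bowen, Poulin and Zomback \cite{BPZ}. However, an action with a toast is hyperfinite, so this route leads to Weiss's problem on the hyperfiniteness of amenable group actions (see \cite{CJMST23,GMRS}).

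Our first result removes the second obstacle for a large class of amenable groups.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated elementary amenable group with a bound on the orders of its finite subgroups. The following are equivalent.
\begin{enumerate}
\item No quotient of $\Gamma$ by a finite normal subgroup is isomorphic to $D_\infty$.
\item In the Schreier graph of every free Borel action of $\Gamma$, an integer-valued function that has a bounded real-valued Borel flow has a bounded integral Borel flow.
\item In every free Borel action of $\Gamma$, any two $\Gamma$-uniform Borel sets that have a fractional Borel equidecomposition have a Borel equidecomposition.
\end{enumerate}
\end{theorem}

The theorem applies to all finitely generated torsion-free solvable groups. By the Tits alternative and Selberg's lemma, it also applies to all finitely generated amenable linear groups in characteristic zero, including those that consist of Euclidean isometries. To our knowledge, (2) had been proved only for groups of polynomial growth.

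Our second result shows that the first obstacle cannot be removed, even within this class.

\begin{theorem}\label{counter}
There are a two-generated torsion-free elementary amenable group $\Gamma$, a free Borel action of $\Gamma$, and $\Gamma$-uniform Borel sets $A,B$ which are $\Gamma$-equidecomposable but have no fractional Borel equidecomposition. In particular, they have no Borel equidecomposition.
\end{theorem}

The main technical step is a rounding theorem for actions of finite Borel asymptotic dimension, a notion due to Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST23}.

\begin{theorem}\label{rounding}
Let $G$ be the Schreier graph of a free Borel action of a finitely generated one-ended group, and suppose that $G$ has Borel asymptotic dimension at most $d$. If $f$ is integer-valued and $\phi$ is a Borel $f$-flow, then there is an integral Borel $f$-flow $\psi$ with $|\phi-\psi|\leq(d+1)(4d+7)$.
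\end{theorem}

In place of a toast, we construct infinitely many Borel subgraphs, each connected on every orbit, which together use each edge a bounded number of times. The construction rests on Lau's theorem on packing Steiner forests \cite{Lau}. The fractional part of the flow is then passed from each subgraph to the next.

Groups of infinite dimension, such as $\Z\wr\Z$, are handled by showing that rounding passes from a subgroup to a larger group. This step does not use amenability.

\begin{cor}\label{nonamenable}
Statement (2) of Theorem \ref{main} holds for $\mathrm{SL}_n(\Z)$, $n\geq3$, and for every finitely generated group with a normal subgroup isomorphic to $\Z^2$.
\end{cor}

Note that free pmp actions of $\mathrm{SL}_n(\Z)$ have no toast. The same idea gives the following geometric result, in which the isometries need not generate an amenable group.

\begin{cor}\label{euclid}
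Let $A,B\subseteq\R^n$ be bounded Borel sets with nonempty interior. If they have a fractional Borel equidecomposition by isometries, then they have a Borel equidecomposition by isometries. In particular, this holds if $k$ copies of $A$ are Borel equidecomposable with $k$ copies of $B$ for some $k\geq1$.
\end{cor}

We do not know whether Theorem \ref{main} holds for all finitely generated amenable groups, or whether the group in Theorem \ref{counter} can be taken to be $\Z^d$.

\section{Definitions and basic lemmas}

Throughout, $G$ is the Schreier graph of a free Borel action on $X$ with respect to a finite symmetric generating set. Distances and the closed neighborhoods $B(x,r)$, $B(Y,r)$ are taken in $G$. Whenever we make a choice among finitely many objects, we use a fixed Borel linear order on $X$, so that the outcome is Borel.

A \emph{flow} is a real function $\phi$ on ordered pairs of adjacent vertices with $\phi(x,y)=-\phi(y,x)$. Put $\dv\phi(x)=\sum_y\phi(x,y)$. We call $\phi$ an $f$-\emph{flow} if $\dv\phi=f$, and a \emph{circulation} if $\dv\phi=0$.

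The graph $G$ has \emph{Borel asymptotic dimension at most $d$} if the following holds for every $t$ (see \cite[Section 3]{CJMST23}). There are a Borel partition of $X$ into \emph{pieces} of uniformly bounded diameter and a Borel coloring of the pieces by $0,\dots,d$, such that the sets $B(C,t)$ are pairwise disjoint as $C$ ranges over the pieces of one color. We call this a \emph{partition at scale $t$}.

For a subgroup $\Lambda$ of the acting group and $R\in\{\Z,\R\}$, let $D_\Lambda(R)$ be the set of finite sums of functions $g-\lambda g$, where $\lambda\in\Lambda$ and $g:X\to R$ is bounded and Borel. It is enough to take $\lambda$ from a generating set of $\Lambda$, since
\[
g-\lambda\mu g=(g-\mu g)+(\mu g-\lambda\mu g),\qquad g-\lambda^{-1}g=-(\lambda^{-1}g-\lambda\lambda^{-1}g).
\]
So if $\Lambda$ is finitely generated, then $f\in D_\Lambda(R)$ exactly when its Schreier graph has a bounded $R$-valued Borel $f$-flow.

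\begin{definition}
We say that $\Lambda$ \emph{rounds} if every integer-valued member of $D_\Lambda(\R)$ belongs to $D_\Lambda(\Z)$. We say that $\Lambda$ \emph{absorbs} if every bounded Borel function on $X$ is the sum of an integer-valued function and a member of $D_\Lambda(\R)$.
\end{definition}

We need two facts about finite graphs.

\begin{lemma}\label{finite}
Let $K$ be a finite graph and let $E$ be a finite set of additional edges, each with both ends in the same component of $K$. For every flow $\phi$ on $E$ there is a circulation $\theta$ on $K\cup E$ such that $|\theta|<1$ and $\phi+\theta$ is integral on $E$.
\end{lemma}

\begin{proof}
By closing each edge of $E$ to a cycle through $K$, we get a circulation $\theta_0$ equal to $-\phi$ on $E$. The integral flow theorem gives an integral circulation $\theta_1$ with $|\theta_0-\theta_1|<1$. Take $\theta=\theta_0-\theta_1$.
\end{proof}

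\begin{theorem}[Lau \cite{Lau}]\label{lau}
Consider a family of pairs of vertices in a finite multigraph, each pair being joined by $32m$ edge-disjoint paths. Then there are $m$ edge-disjoint forests, each of which contains a path joining every one of these pairs.
\end{theorem}

Lau states this for disjoint $32m$-edge-connected sets of vertices. The form above follows by taking the classes of the equivalence relation of being $32m$-edge-connected.

\subsection{Networks}

In this subsection and in Section \ref{sec:flows}, the acting group is one-ended. Every component of $G$ is a copy of the same Cayley graph, so radii chosen around one vertex work around all vertices.

\begin{definition}
A set $Y\subseteq X$ is \emph{syndetic} if $B(Y,q)=X$ for some $q$. A \emph{network} is a Borel subgraph $N$ of $G$ such that $V(N)$ is syndetic and, for every $s$, vertices of $N$ at distance at most $s$ are joined in $N$ by paths of uniformly bounded length.
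\end{definition}

A network $N$ is connected on each orbit. Send each vertex of $G$ to a nearest vertex of $N$, and each edge to a shortest path in $N$ between the images of its ends. This turns every path $P$ in $G$ into a walk in $N$, the \emph{projection} of $P$. The projection lies in $B(P,q)$ for a constant $q$ depending only on $N$, and an endpoint of $P$ that belongs to $N$ is not moved.

The next lemma says that large balls are highly connected to each other in any network.

\begin{lemma}\label{paths}
Let $N$ be a network, let $Y\subseteq V(N)$ be syndetic and let $k\geq1$. For all sufficiently large $r$ and all $s$ there is $t$ with the following property. If $2r<\dist(z,z')\leq s$, then $N$ has $k$ edge-disjoint paths from $Y\cap B(z,r)$ to $Y\cap B(z',r)$ inside $B(z,t)$.
\end{lemma}

\begin{proof}
Let $q$ be the projection constant of $N$, enlarged so that each vertex of $N$ is joined to $Y$ in $N$ by a path of length at most $q$. Let $v$ be the size of a ball of radius $2q$.

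A one-ended locally finite vertex-transitive graph contains arbitrarily many disjoint rays \cite{Tho} (see also \cite{GH}). Choose $r_0$ so that $kv$ disjoint rays start in each ball of radius $r_0$. Two such balls in the same orbit cannot be separated by fewer than $kv$ vertices: each ball would send out a ray missing the separator, and the two rays would lie in the unique infinite component of its complement. By Menger's theorem there are $kv$ disjoint paths from $B(z,r_0)$ to $B(z',r_0)$. Up to translation there are only finitely many pairs $(z,z')$ at distance at most $s$, so the lengths of these paths can be bounded in terms of $s$.

Let $r\geq r_0+2q$. Project each of the paths $P$ to $N$ and extend it to $Y$ at both ends. This gives a walk from $Y\cap B(z,r)$ to $Y\cap B(z',r)$ inside $B(P,2q)$. No edge lies on more than $v$ of these $kv$ walks, so at least $k$ edges are needed to meet all of them. Now apply the edge version of Menger's theorem to their union.
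\end{proof}

We also need to cut sparse holes in a network.

\begin{lemma}\label{holes}
Let $W$ be a network and suppose that $B(V(W),r)=X$. There is $\rho>2r$ such that for every Borel set $Z$ with pairwise distances greater than $\rho$ there are a network $W'\subseteq W$ and a Borel family of connected subgraphs $L_z\subseteq W$, $z\in Z$, for which
\begin{enumerate}
\item $V(W)\cap B(z,r)\subseteq V(L_z)\subseteq B(z,\rho/2)$,
\item $L_z$ has a vertex in common with $W'$, but no edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the projection constant of $W$. We work in the orbit of a point $z$, with constants that do not depend on $z$. For some $r_1\geq r$, the set $V(W)\cap B(z,r)$ lies in a set $J_z\subseteq B(z,r_1)$ which is connected in $W$. By one-endedness there is $r_2>r_1+q$ such that any two points outside $B(z,r_2)$ are joined in $G$ by a path avoiding $B(z,r_1+q)$. Choose $r_3>r_2$ so that for two points at distance exactly $r_2+1$ from $z$ such a path exists inside $B(z,r_3)$. Put $\rho=2(r_3+q)$.

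The projections of these paths avoid $J_z$. Hence all vertices of $W$ outside $B(z,r_2)$ lie in one component $O_z$ of $W-J_z$. Let $K_z$ consist of $J_z$ and all the other components. It is connected in $W$ and lies in $B(z,r_2)$. Let $L_z$ be formed by the edges of $W$ with an end in $K_z$, and put $W'=W-\bigcup_{z\in Z}K_z$. Then (1) and (2) hold, and $V(W')$ is syndetic.

Any two vertices of $L_z$ outside $K_z$ are joined within $O_z\cap B(z,\rho/2)$. Indeed, from each of them walk in $O_z$ until the distance from $z$ first equals $r_2+1$, and join the two points reached by a projected path as above. This detour avoids $K_{z'}$ for all $z'\in Z$, and it can be taken to have bounded length. Thus a path in $W$ between vertices of $W'$ can be rerouted through $W'$ while its length grows by at most a constant factor. So $W'$ is a network.
\end{proof}

\section{Integral Borel flows using networks}\label{sec:flows}

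In this section we prove Theorem \ref{rounding}. We assume that $G$ has Borel asymptotic dimension at most $d$. The following proposition supplies our substitute for a toast.

\begin{prop}\label{networks}
There are networks $H_0=G,H_1,H_2,\dots$ such that $V(H_n)\cap V(H_{n+1})$ is syndetic for every $n$, and each edge lies in $H_n$ for at most $2d+3$ indices $n\geq1$.
\end{prop}

\begin{proof}
The idea is to make $d+2$ networks out of $d+1$, set one aside, and repeat. Call $(W,N_0,\dots,N_d,Y)$ a \emph{supply} if $W,N_0,\dots,N_d$ are networks and $Y$ is a syndetic Borel set contained in all of their vertex sets.

We claim that for every supply there are a supply $(W',N_0',\dots,N_d',Y')$ and a network $H$ such that $Y'\subseteq V(H)$, the set $V(H)\cap Y$ is syndetic, and
\begin{equation}\label{budget}
\one_H+\sum_{i=0}^d\one_{N_i'}+(d+2)\one_{W'}\ \leq\ \sum_{i=0}^d\one_{N_i}+(d+2)\one_W
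\end{equation}
on the edges of $G$. The proposition follows by iterating the claim from the supply $(G,G,\dots,G,X)$, for which the right side of \eqref{budget} is $2d+3$.

To prove the claim, let $k=32(d+2)$. Choose $r$ so that $B(Y,r)=X$ and Lemma \ref{paths} applies to $Y$, $k$ and each $N_i$. Take $\rho$ from Lemma \ref{holes}, applied to $W$ and $r$. By \cite{KST} there is a Borel set $Z$ which is maximal with pairwise distances greater than $\rho$. Let $W'$ and $L_z$ be as in Lemma \ref{holes}, and put $Y_z=Y\cap B(z,r)$. The sets $Y_z$, $z\in Z$, are nonempty and disjoint, and $Y_z\subseteq V(L_z)$.

Say that distinct $z,z'\in Z$ are \emph{close} if $\dist(z,z')\leq2\rho+1$. Since $B(Z,\rho)=X$, two points of $Z$ at distance $s$ are linked by a chain of at most $s$ close pairs. Let $t$ be given by Lemma \ref{paths} for $s=2\rho+1$ and all the $N_i$, and take a partition at scale $t$.

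Each color now works in its own network. For a piece $C$ of color $i$, take the subgraph of $N_i$ induced on $B(C,t)$, identify each nonempty set $Y_z\cap B(C,t)$ to a single vertex, and discard loops. If $z\in Z\cap C$ and $z'$ is close to $z$, then the two corresponding vertices of this finite multigraph are joined by $k$ edge-disjoint paths. Theorem \ref{lau} gives edge-disjoint forests $F_{C,0},\dots,F_{C,d+1}$, each joining all of these pairs. In each forest keep only the edges on the paths joining the pairs. Regarding them again as edges of $N_i$, put
\[
N_j'=\bigcup_C F_{C,j}\ \cup\ \bigcup_{z\in Z}L_z\qquad(0\leq j\leq d+1).
\]

We check that $N_j'$ is a network. Vertices that were identified lie in a common $L_z$, which is connected and has bounded size. The forests also have bounded size. Hence $L_z$ and $L_{z'}$ are joined in $N_j'$ by a path of bounded length whenever $z,z'$ are close. For the same reason, every vertex of $N_j'$ is joined in $N'_j$ to some $L_z$ by a path of bounded length. Following chains of close pairs now gives the required bounds, and $V(N'_j)$ is syndetic because $Z$ is.

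Put $H=N'_{d+1}$ and $Y'=\bigcup_{z}V(L_z)\cap V(W')$. Then $Y'$ is syndetic and lies in $W'$ and in every $N_j'$. The set $V(H)\cap Y$ is syndetic since it contains every $Y_z$. Finally, the sets $B(C,t)$ of color $i$ are disjoint, so the forests of that color together use each edge of $N_i$ at most once. The edges of the $L_z$ are used by $d+2$ networks, and they belong to $W$ but not to $W'$. This proves \eqref{budget}.
\end{proof}

Fix these networks. For each $x\in V(H_n)\setminus V(H_{n+1})$, choose as its \emph{parent} a neighbor in $H_n$ which is closer, in $H_n$, to $V(H_n)\cap V(H_{n+1})$. This defines a Borel forest $F_n\subseteq H_n$ of bounded depth, whose roots lie in $V(H_{n+1})$.

\begin{lemma}\label{step}
Let $f$ be integer-valued and let $\phi$ be a Borel $f$-flow which is integral outside $H_n$. Then there is a Borel $f$-flow $\phi'$ which is integral outside $H_{n+1}$, agrees with $\phi$ outside $H_n\cup H_{n+1}$, and satisfies $|\phi-\phi'|\leq d+1$.
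\end{lemma}

\begin{proof}
Call an edge of $H_n$ \emph{loose} if it is not in $K=H_{n+1}\cup F_n$. There is $t$ such that the ends of every loose edge are joined in $K$ by a path of length at most $t$: follow $F_n$ to the two roots, which are at bounded distance, and join them in $H_{n+1}$.

Take a partition at scale $t$ and assign each loose edge to the piece containing its smaller end. For each piece $C$, apply Lemma \ref{finite} to the subgraph of $K$ induced on $B(C,t)$ and the loose edges assigned to $C$. Let $\phi'$ be the sum of $\phi$ and all the resulting circulations. A loose edge is changed by just one of them, and becomes integral. An edge of $K$ is changed by at most one of each color. So $|\phi-\phi'|\leq d+1$, and $\phi'$ is integral outside $K$.

If $x\in V(H_n)\setminus V(H_{n+1})$, then all edges of $K$ at $x$ belong to $F_n$. Since $f(x)\in\Z$, the edge from $x$ to its parent is integral provided that the edges to its children are. By induction from the leaves, $\phi'$ is integral on $F_n$.
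\end{proof}

\begin{proof}[Proof of Theorem \ref{rounding}]
Start from $\phi$ and apply Lemma \ref{step} for $n=0,1,2,\dots$. By Proposition \ref{networks}, an edge is changed in at most $1+2(2d+3)=4d+7$ steps. So the flows stabilize on each edge, and the limit $\psi$ is a Borel $f$-flow with $|\phi-\psi|\leq(d+1)(4d+7)$. Each edge lies outside $H_n$ for all large $n$, so $\psi$ is integral.
\end{proof}

The same networks can carry the fractional part of a function to infinity, as one would do along a one-ended spanning tree (compare \cite{BPZ}).

\begin{prop}\label{absorb}
For every bounded Borel $g:X\to\R$ there is a bounded Borel flow $\chi$ such that $g-\dv\chi$ is integer-valued. If $g\geq0$, then we can also ensure that $g-\dv\chi\geq0$.
\end{prop}

\begin{proof}
Put $g_0=g$, and suppose that $g_n$ is integer-valued outside $V(H_n)$. Define a flow $\chi_n$ on $F_n$ starting from the leaves: each non-root vertex $x$ adds $g_n(x)$ to what it receives from its children, and sends the fractional part of the total to its parent. Then $g_{n+1}=g_n-\dv\chi_n$ is integer-valued outside $V(H_{n+1})$, and it is nonnegative if $g_n$ is. The flow $\chi=\sum_n\chi_n$ is bounded by $2d+4$. Networks have no isolated vertices, so each vertex lies in only finitely many $H_n$. Hence $g-\dv\chi=\lim_n g_n$ is as required.
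\end{proof}

\section{Borel equidecompositions and the infinite dihedral group}

In this section we prove Theorem \ref{main} and the two corollaries. Call a countable group \emph{good} if it rounds and absorbs in each of its free Borel actions. It is immediate from the definitions that a countable directed union of good groups is good.

We use the following part of \cite[Theorem 1.3]{CJMST23}. Suppose that a countable group has a finite series of normal subgroups in which the top quotient is finitely generated of polynomial growth, and each other quotient is finite or torsion-free abelian of finite rank. Then all of its free Borel actions have finite Borel asymptotic dimension. By Theorem \ref{rounding} and Proposition \ref{absorb}, every finitely generated one-ended group of this kind is good. In particular, $\Z^k$ is good for $k\geq2$.

The hypothesis of the next lemma is modeled on the weak normality conditions used by Gaboriau \cite{Gab} for cost and by Popa \cite{Pop} for cohomology.

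\begin{lemma}\label{extension}
Let a countable group $\Gamma$ be generated by a good subgroup $\Lambda$ and a set $S$. Suppose that for each $s\in S$ there is a good subgroup $\Lambda_s\leq\Lambda$ with $s\Lambda_ss^{-1}\leq\Lambda$. Then $\Gamma$ is good. In particular, a countable group with a good normal subgroup is good.
\end{lemma}

\begin{proof}
The group $\Gamma$ absorbs because $\Lambda$ does. Let $f\in D_\Gamma(\R)$ be integer-valued, and write it as a finite sum
\[
f=u+\sum_{s}(g_s-sg_s),\qquad u\in D_\Lambda(\R).
\]
Since $\Lambda_s$ absorbs, $g_s=h_s+u_s$, where $h_s$ is bounded, Borel and integer-valued, and $u_s\in D_{\Lambda_s}(\R)$. Then $su_s\in D_{s\Lambda_ss^{-1}}(\R)$, so both $u_s$ and $su_s$ belong to $D_\Lambda(\R)$. Therefore $f-\sum_s(h_s-sh_s)$ is an integer-valued member of $D_\Lambda(\R)$. It lies in $D_\Lambda(\Z)$ because $\Lambda$ rounds, and so $f\in D_\Gamma(\Z)$.
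\end{proof}

\begin{proof}[Proof of Corollary \ref{nonamenable}]
Only $\mathrm{SL}_n(\Z)$ needs an argument. Let $e_{ij}$, $i\neq j$, be the elementary matrices. The group $\Lambda=\langle e_{ij}:j\neq1\rangle$ is good, since it has the normal subgroup $\langle e_{1j}:j\neq1\rangle\cong\Z^{n-1}$. It also contains $\langle e_{in}:i\neq n\rangle\cong\Z^{n-1}$, which is normalized by each $e_{i1}$ with $1<i<n$. These elements and $\Lambda$ generate $\mathrm{SL}_n(\Z)$, because $e_{n1}=[e_{n2},e_{21}]$. Apply Lemma \ref{extension}.
\end{proof}

\begin{prop}\label{elementary}
Let $\Gamma$ be a finitely generated elementary amenable group with a bound on the orders of its finite subgroups. If $\Gamma$ is not virtually cyclic, then it is good.
\end{prop}

\begin{proof}
By \cite[Lemma 3.1]{KLM}, the class of elementary amenable groups is the union of the following subgroup-closed classes $\mathfrak X_\alpha$. The class $\mathfrak X_0$ consists of the trivial group, and unions are taken at limit ordinals. A group is in $\mathfrak X_{\alpha+1}$ if it has a normal subgroup $N$ with finitely generated virtually abelian quotient, such that all finitely generated subgroups of $N$ lie in $\mathfrak X_\alpha$. We argue by induction, so let $\Gamma\in\mathfrak X_{\alpha+1}$ and let $N$ be as above.

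Suppose that some finitely generated subgroup of $N$ is not virtually cyclic. The finitely generated subgroups of $N$ containing it are good by induction. Hence their union $N$ is good, and so is $\Gamma$ by Lemma \ref{extension}.

Otherwise $N$ is an increasing union of virtually cyclic groups $N_i$. The group $\Gamma$ is one-ended, being amenable and not virtually cyclic, so it suffices to find a series to which \cite[Theorem 1.3]{CJMST23} applies. If all $N_i$ are finite, then $N$ is finite and we use $1\leq N\leq\Gamma$.

So assume that all $N_i$ are infinite. Each has a largest finite normal subgroup $\Delta_i$, and $N_i/\Delta_i$ is $\Z$ or $D_\infty$ \cite[Theorem 5.12]{SW}. The image of $\Delta_i$ in $N_{i+1}/\Delta_{i+1}$ is a finite subgroup with infinite normalizer, hence trivial. Thus the $\Delta_i$ increase, and by the bound on their orders they stabilize at a group $\Delta$. This is the largest finite normal subgroup of $N$. In $N/\Delta$, the identity and the elements of infinite order form a torsion-free locally cyclic subgroup $N^+/\Delta$ of index at most two. Both $\Delta$ and $N^+$ are characteristic in $N$, so $1\leq\Delta\leq N^+\leq N\leq\Gamma$ is a series of the required kind.
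\end{proof}

The passage from integral flows to equidecompositions is that of Marks and Unger \cite{MU}, also used in \cite{BKS}. It needs Borel F\o lner tilings. By a theorem of Elek and Tim\'ar \cite[Theorem 2]{ET}, which builds on Glasner and Liu \cite{GL}, every free Borel action of a finitely generated amenable group has, for each $\delta>0$, a Borel partition into $\delta$-F\o lner sets of uniformly bounded diameter.

\begin{lemma}\label{tiles}
Consider a free Borel action of a finitely generated amenable group $\Gamma$, a $\Gamma$-uniform Borel set $A$, and a function $h:X\to\{0,1,2,\dots\}$ with $\one_A-h\in D_\Gamma(\Z)$. Then there is a Borel map $\pi:A\to X$, given piecewise by finitely many elements of $\Gamma$, such that $|\pi^{-1}(x)|=h(x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $\psi$ be a bounded integral Borel $(\one_A-h)$-flow, and take a Borel tiling by $\delta$-F\o lner sets. For distinct tiles $T,T'$, let $\Psi(T,T')$ be the total flow from $T$ to $T'$. Since $A$ is uniform, for small enough $\delta$ we have $\sum_{T'}|\Psi(T,T')|\leq|A\cap T|$ for every $T$.

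Whenever $\Psi(T,T')>0$, assign that many points of $A\cap T$ to $T'$, using each point at most once. Assign the remaining points of $A\cap T$ to $T$. The number of points assigned to $T$ is then
\[
|A\cap T|-\sum_{T'}\Psi(T,T')=\sum_{x\in T}h(x).
\]
Map them into $T$ with multiplicities $h$. Every point moves a bounded distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). By Proposition \ref{elementary} we may assume that $\Gamma$ is virtually cyclic. For finite $\Gamma$, use the integral flow theorem on each orbit. Otherwise (1) gives a finite normal subgroup $\Delta$ such that $\Gamma/\Delta\cong\Z$, generated by the image of some $s$. We may use the generating set $(\Delta\setminus\{1\})\cup\{s^{\pm1}\}$.

Let $\phi$ be a bounded Borel $f$-flow with $f$ integer-valued. For a $\Delta$-orbit $O$, let $\Phi(O)$ be the total flow from $O$ to $sO$. The difference $\Phi(O)-\Phi(s^{-1}O)=\sum_Of$ is an integer, so it does not change if $\Phi$ is replaced by $\lfloor\Phi\rfloor$. Send $\lfloor\Phi(O)\rfloor$ along one edge from $O$ to $sO$. The demand that remains on each $O$ is bounded and integral, with sum zero, so it can be routed inside $O$.

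(2)$\Rightarrow$(3). A fractional Borel equidecomposition gives $\one_A-\one_B=\sum_i(g_i-\gamma_ig_i)\in D_\Gamma(\R)$. Apply (2) and then Lemma \ref{tiles} with $h=\one_B$.

(3)$\Rightarrow$(1). Suppose that $\Gamma/\Delta\cong D_\infty$ with $\Delta$ finite, and let $X$ be the free part of a Bernoulli shift of $\Gamma$. The orbits in $X/\Delta$ are lines. The proof of \cite[Lemma 4.2]{BKS} constructs $\Gamma$-uniform Borel sets $A,B$ with no measurable equidecomposition. They inject into $X/\Delta$, and their images alternate along each line with bounded gaps. Sending half of each point of $A$ to each of the two neighboring points of $B$ is a fractional Borel equidecomposition, so (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{euclid}]
Let $\sum_ig_i=\one_A$ and $\sum_i\gamma_ig_i=\one_B$, with $g_i\geq0$. Let $\mathcal D$ be the set of finite sums of functions $u-\tau u$, where $\tau$ is a translation of $\R^n$ and $u$ is bounded and Borel with bounded support. The translations form a normal subgroup, so $\mathcal D$ is invariant under isometries.

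Regard a half-open cube containing $A$ as a torus, and let $\Z^2$ act on it freely by translations. These maps are piecewise translations of $\R^n$. By Proposition \ref{absorb} there are bounded Borel integer-valued functions $h_i\geq0$, supported on the cube, with $g_i-h_i\in\mathcal D$. Hence
\[
\textstyle\one_A-\sum_ih_i\in\mathcal D\qquad\text{and}\qquad\one_B-\sum_i\gamma_ih_i\in\mathcal D.
\]

Now regard as a torus a larger half-open cube which contains the supports of all functions in these two relations. Let $\Lambda$ be a dense finitely generated subgroup of this torus that contains a copy of $\Z^2$ and all the translations involved. Both differences lie in $D_\Lambda(\R)$, hence in $D_\Lambda(\Z)$. Finitely many $\Lambda$-translates of $A$ cover the torus, so $A$ is $\Lambda$-uniform, and the same holds for $B$.

Lemma \ref{tiles} gives Borel piecewise translations $\pi$ on $A$ and $\pi'$ on $B$, with fibers of sizes $\sum_ih_i$ and $\sum_i\gamma_ih_i$. Splitting the fibers, we get Borel partitions $A=\bigsqcup_iA_i$ and $B=\bigsqcup_iB_i$ with
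\[
|A_i\cap\pi^{-1}(x)|=h_i(x)=|B_i\cap\pi'^{-1}(\gamma_ix)|\qquad\text{for all }i,x.
\]
Match these two finite sets for each $i$ and $x$. The result is a Borel bijection $A\to B$, given piecewise by finitely many isometries $\tau'\gamma_i\tau$, where $\tau,\tau'$ are translations.

For the last assertion, an equidecomposition of $k$ copies becomes a fractional equidecomposition after division by $k$.
\end{proof}

\section{The failure of the Borel uniform Gardner property}

Finally, we prove Theorem \ref{counter}. We start from a hyperfinite version, due to Conley, Jackson, Marks, Seward and Tucker-Drob, of a determinacy lemma of Marks \cite{Mar}. The following is the case of two infinite cyclic groups in \cite[Lemma 1.3]{CJMST20}.

\begin{prop}[\cite{CJMST20}]\label{game}
The free group $\langle a,b\rangle$ has a free Borel action on a standard Borel space $Y$, with hyperfinite orbit equivalence relation, such that every Borel subset of $Y$ contains an $\langle a\rangle$-orbit or is disjoint from some $\langle b\rangle$-orbit.
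\end{prop}

Let $\mathcal T$ be the Schreier graph of this action, with edges directed from $y$ to $ay$ and to $by$. Its components are $4$-regular trees.

\begin{lemma}\label{noflow}
There is no bounded Borel flow $\phi$ on $\mathcal T$ with $\dv\phi=1$.
\end{lemma}

\begin{proof}
Given such a flow, consider the Borel set of all $y$ with
\[
\phi(y,ay)-\phi(a^{-1}y,y)\geq1/2.
\]
If it contains an $\langle a\rangle$-orbit, then $\phi$ is unbounded along that orbit. Outside this set we have $\phi(y,by)-\phi(b^{-1}y,y)>1/2$. So if it misses a $\langle b\rangle$-orbit, then $\phi$ is again unbounded. This contradicts Proposition \ref{game}.
\end{proof}

We now stretch the edges of $\mathcal T$ so that it becomes a Schreier graph of an amenable group. Write the orbit equivalence relation on $Y$ as an increasing union of finite Borel equivalence relations $E_k$. For an edge $e$, take the least $k$ such that both ends of $e$ lie in one $E_k$-class, and let $\ell(e)\geq2$ be the size of that class.

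Every component of the graph $\{e:\ell(e)\leq n\}$ has at most $n$ vertices. Indeed, a finite connected set of edges lies inside the class associated with an edge of the set for which $k$ is largest.

Let $X_0$ be the set of pairs $(e,j)$, where $e$ is an edge of $\mathcal T$ and $j\in\Z/2\ell(e)\Z$. We call $(e,0)$ a \emph{port} of the tail of $e$, and $(e,\ell(e))$ a port of its head. Define Borel permutations $\tau,\sigma$ of $X_0$ as follows: $\tau(e,j)=(e,j+1)$, while $\sigma$ permutes the four ports of each vertex cyclically and fixes all other points.

\begin{lemma}\label{amenable}
The group $\Gamma_0=\langle\tau,\sigma\rangle$ is (locally finite)-by-cyclic.
\end{lemma}

\begin{proof}
It suffices to show that $\Lambda_n=\langle\tau^k\sigma\tau^{-k}:|k|\leq n\rangle$ is finite for each $n\geq 1$, since these groups increase to the normal closure of $\sigma$.

Consider points $x_0,x_1,\dots,x_m$ with $x_i=\tau^{k_i}\sigma\tau^{-k_i}x_{i-1}\neq x_{i-1}$ and $|k_i|\leq n$. Then $p_i=\tau^{-k_i}x_{i-1}$ is a port of some vertex $y_i$, and $p_{i+1}=\tau^{k_i-k_{i+1}}\sigma p_i$. So $y_i$ and $y_{i+1}$ are equal or are joined by an edge with $\ell(e)\leq2n$. Given $x_0$, there are at most two possibilities for $y_1$, hence at most $4n$ for $y_m$, and at most $16n(2n+1)$ for $x_m=\tau^{k_m}\sigma p_m$.

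As $\sigma$ has finite order, this shows that the orbits of $\Lambda_n$ have uniformly bounded size. A finitely generated group has only finitely many subgroups of index below a given bound. So there are finitely many point stabilizers, each of finite index. Their intersection is trivial, and hence $\Lambda_n$ is finite.
\end{proof}

For $y\in Y$, let $p(y)$ be its port on the edge from $y$ to $ay$, and put $P=\{p(y):y\in Y\}$.

\begin{lemma}\label{hotel}
The sets $X_0$ and $X_0\setminus P$ are $\Gamma_0$-equidecomposable. However, there are no bounded Borel functions $g,h$ on $X_0$ with $\one_P=(g-\tau g)+(h-\sigma h)$.
\end{lemma}

\begin{proof}
Using the axiom of choice, root each component of $\mathcal T$, and choose a first and a second child of each vertex. The \emph{ray of} $y$ goes from $y$ to its first child, and then always to second children. These rays are pairwise edge-disjoint.

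For each $y$, make a list that starts with $p(y)$ and continues with the points $(e,j)$, $0<j<\ell(e)$, on the edges of its ray, in the order in which the ray passes them. The lists are infinite and pairwise disjoint. Consecutive entries differ by an element $\tau^i\sigma^j\tau^k$ with $|i|,|k|\leq1$ and $0\leq j\leq3$. Moving every listed point to the next entry, and fixing all other points, is an equidecomposition of $X_0$ with $X_0\setminus P$.

Now suppose that $g,h$ exist. Let $C_y$ consist of the points $(e,j)$ where either $y$ is the tail of $e$ and $0\leq j<\ell(e)$, or $y$ is the head of $e$ and $\ell(e)\leq j<2\ell(e)$. This finite set is $\sigma$-invariant and contains exactly one point of $P$. Put $\phi(e)=g(e,\ell(e)-1)-g(e,-1)$. Summing the equation over $C_y$ gives
\[
1=\sum_{e\text{ with tail }y}\phi(e)-\sum_{e\text{ with head }y}\phi(e).
\]
Since $\phi$ is bounded and Borel, this contradicts Lemma \ref{noflow}.
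\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
It remains to make the group torsion-free and the action free. Write $\Gamma_0=F/R$, where $F$ is free on two generators mapping to $\tau$ and $\sigma$, and put $\Gamma=F/[R,R]$. This group is abelian-by-$\Gamma_0$, so it is elementary amenable by Lemma \ref{amenable}.

It is a classical fact that $\Gamma$ is torsion-free. Indeed, suppose that $w\in F$ has finite order modulo $[R,R]$, and let $S=\langle w,R\rangle$. Since $S$ is free, $S/[S,S]$ is torsion-free, so $w\in[S,S]\leq R$. Since $R/[R,R]$ is also torsion-free, $w\in[R,R]$.

Let $\Gamma$ act on $X_0$ through $\Gamma_0$, and let $(\Omega,\mu)$ be the free part of a Bernoulli shift of $\Gamma$. The diagonal action on $X=X_0\times\Omega$ is free. Put $A=X$ and $B=(X_0\setminus P)\times\Omega$. The generator above $\tau$ maps $X\setminus B$ into $B$, so $B$ contains at least $(1-\varepsilon)|T|/2$ points of every $\varepsilon$-F\o lner set $T$. Thus $A$ and $B$ are $\Gamma$-uniform. They are $\Gamma$-equidecomposable, by taking the products of the pieces from Lemma \ref{hotel} with $\Omega$.

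If they had a fractional Borel equidecomposition, then $\one_{P\times\Omega}=\one_A-\one_B$ would lie in $D_\Gamma(\R)$. Express it using the two generators and integrate over $\Omega$. Since $\mu$ is invariant, we obtain bounded Borel functions $g,h$ on $X_0$ with $\one_P=(g-\tau g)+(h-\sigma h)$, contrary to Lemma \ref{hotel}.
\end{proof}

\end{document}
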